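# D–Brane Inflation on Orbifolded Conifolds

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We construct a model of D–brane inflation on a $Z_2$ quotient of the resolved conifold. Inflation is driven by two bound states of fractional D3 branes whose cycles have zero intersection. We compute the exact one–loop potential between any two such bound states in any ${\cal N}=2$ quiver. For zero intersection the logarithm of D–term inflation cancels and a plateau remains. With ${\cal N}=2$ couplings and no inflaton mass term, the model gives $0.9667<n_s<0.9704$ at 50 e–folds. Its D–term is 200 to 400 times smaller than on the conifold, and no topological strings form. Closed string moduli are held fixed throughout.

## 1. Introduction

Fractional D3 branes at a resolved singularity give a simple string realization of hybrid inflation. In ref. [1], building on ref. [2], Halyo placed two of them on a resolved and deformed conifold. The resolution supplies a Fayet–Iliopoulos (FI) term $\xi$, and the deformation supplies an inflaton mass.

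That model no longer fits the data. The mass term alone gives a blue spectrum. With the one–loop correction it becomes D–term inflation with ${\cal N}=2$ couplings [3,4]. Its logarithmic potential gives $n_s\gtrsim 1-1/N\geq0.98$ for $N\geq 50$ e–folds. The measured values are [5]

$$n_s=0.9682\pm0.0032\ \ ({\rm CMB}),\qquad n_s=0.9728\pm0.0029\ \ ({\rm CMB+DESI}).\tag{1}$$

The logarithm also fixes the string tension at $G\mu\simeq4\times10^{-6}$, above even the bound $1.1\times10^{-6}$ for semilocal strings [6]. A very small coupling lowers the tension but drives $n_s$ to 1 [7].

Existing remedies keep the logarithm and compensate for it, with a nonminimal Kähler potential [8] or with further terms balanced against it [9]. Inverse power potentials give a better tilt. They are familiar from brane–antibrane pairs [10] and branes at angles [11], where they arise from ten–dimensional gravity and inflation ends with cosmic D–strings [12].

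In this letter we remove the logarithm itself, within the renormalizable world–volume theory. The closest earlier work is by Aganagic, Beem and Freivogel [13]. They showed that the logarithmic force between wrapped branes and antibranes is proportional to their intersection number, and found no force when it vanishes. We compute the full one–loop potential, eq. (14), and find that such branes still attract whenever they share a node of the quiver. We then build a model on this force, with

$$1-\frac{5}{3N}<n_s<1-\frac{1.48}{N},\qquad G\mu\sim10^{-8},\tag{2}$$

and with a waterfall that ends on a simply connected set of vacua. To our knowledge both the potential and the model are new. As in ref. [1], we treat closed string moduli as fixed parameters and include gravity only through the Friedmann equation.

Section 2 introduces the geometry and the branes, and section 3 derives their potential. Section 4 contains the inflationary model, which section 5 redescribes with intersecting branes. We conclude in section 6.

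## 2. The Orbifolded Conifold and Its Fractional Branes

The conifold of ref. [1] is $z_1^2+z_2^2+z_3^2=-Cz_4^2$, where $C$ measures the departure from $ALE\times{\bf C}$. We divide it by $(z_1,z_2)\to-(z_1,z_2)$. The invariants $w_\pm=(z_1\pm iz_2)^2$ obey

$$w_+w_-=(z_3^2+Cz_4^2)^2 .\tag{3}$$

This is an $A_3$ singularity fibered over the $z_4$ plane. The theory on the branes is the ${\cal N}=2$ quiver with four nodes on a circle, deformed by a superpotential for the adjoints [14]. The fibration (3) and the blow–up of the $S^2$ at the tip correspond to

$$\delta W=\tfrac12\hat m\,{\rm Tr}(\Phi_2^2-\Phi_4^2),\qquad(\xi_1,\xi_2,\xi_3,\xi_4)=(0,\xi,0,-\xi),\tag{4}$$

with $\hat m\propto\sqrt C$ and $\xi>0$. The inflaton mass will be below the Hubble scale and negligible inside loops, so we set $\hat m=0$ until section 4.

Until then the quiver can be arbitrary. Node $i$ carries a unitary gauge group and an adjoint $\Phi_i$, with kinetic terms $-g_i^{-2}{\rm Tr}(\frac14F^2+|D\Phi_i|^2)$. Each hypermultiplet is a pair of opposite arrows $e,\bar e$, with signs $s_e=-s_{\bar e}=\pm1$. The canonical field $X_e$ maps the tail $t(e)$ to the head $h(e)$. Define

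$$P_i=\sum_{h(e)=i}X_eX_e^\dagger,\qquad R_i=\sum_{t(e)=i}X_e^\dagger X_e,\qquad \nu_i=\sum_{h(e)=i}s_eX_eX_{\bar e}.$$

The superpotential is $\sqrt2\sum_i{\rm Tr}\,\Phi_i\nu_i$, and the scalar potential is

$$V=\sum_i{\rm Tr}\Big(\frac{D_i^2}{2g_i^2}+2g_i^2\nu_i^\dagger\nu_i\Big)+2\sum_e\|\Phi_{h(e)}X_e-X_e\Phi_{t(e)}\|^2,\tag{5}$$

$$D_i=g_i^2(P_i-R_i-\xi_i)+[\Phi_i,\Phi_i^\dagger].$$

By a brane $A$ of charge $\alpha=(\alpha_i)$ we mean a configuration on spaces $A_i$ of dimensions $\alpha_i$ with

$$\nu_i=0,\qquad\Phi_i=\Phi_A{\bf 1},\qquad D_i=D_A{\bf 1}.\tag{6}$$

This is a stationary point of (5). It describes a bound state of elementary fractional branes at position $\Phi_A$ on the $z_4$ plane [15]. Since $\sum_i{\rm Tr}(P_i-R_i)=0$, we have

$$D_A=-g_A^2\sum_i\alpha_i\xi_i,\qquad \frac1{g_A^2}=\sum_i\frac{\alpha_i}{g_i^2},\qquad V_A=\frac{D_A^2}{2g_A^2}.\tag{7}$$

For two branes $A$ and $B$, with charges $\alpha$ and $\beta$, we define

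$$v=\sum_i\alpha_i\beta_i,\qquad\alpha\cdot\beta=2v-\sum_e\alpha_{t(e)}\beta_{h(e)},\qquad\Delta=D_B-D_A,\qquad M=\sqrt2|\Phi_A-\Phi_B|.\tag{8}$$

Here $v$ counts the complex vector multiplets stretched between the branes, and $\alpha\cdot\beta$ is minus the intersection number of their cycles. The parameter $\Delta$ measures their relative supersymmetry breaking.

## 3. The Potential Between Two Fractional Branes

The direct sum of $A$ and $B$ is stationary for every $M$. Its one–loop energy is therefore a sum over physical modes. Only the strings between $A$ and $B$ depend on $M$, and we now find their masses.

Consider the spaces

$$C^0=\bigoplus_i{\rm Hom}(A_i,B_i),\qquad C^1=\bigoplus_e{\rm Hom}(A_{t(e)},B_{h(e)}),$$

with squared norms $\sum_ig_i^{-2}{\rm Tr}\,\epsilon_i^\dagger\epsilon_i$ and $\sum_e{\rm Tr}\,x_e^\dagger x_e$. Their dimensions are $v$ and $2v-\alpha\cdot\beta$. The linearized gauge transformation $d_0:C^0\to C^1$ and F–term $d_1:C^1\to C^0$ are

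$$(d_0\epsilon)_e=\sqrt2\,(X^B_e\epsilon_{t(e)}-\epsilon_{h(e)}X^A_e),\qquad(d_1x)_i=\sqrt2\,g_i^2\sum_{h(e)=i}s_e(X_e^Bx_{\bar e}+x_eX^A_{\bar e}).$$

They satisfy $d_1d_0=0$ because $\nu^A=\nu^B=0$. This is the standard complex in the theory of quiver varieties [16]. Taking adjoints gives

$$(d_0^\dagger d_0\epsilon)_i=2g_i^2\big(R_i^B\epsilon_i+\epsilon_iP_i^A-(S\epsilon)_i\big),\qquad(d_1d_1^\dagger\epsilon)_i=2g_i^2\big(P_i^B\epsilon_i+\epsilon_iR_i^A-(S\epsilon)_i\big),\tag{9}$$

where

$$(S\epsilon)_i=\sum_{t(e)=i}X_e^{B\dagger}\epsilon_{h(e)}X_e^A+\sum_{h(e)=i}X_e^B\epsilon_{t(e)}X_e^{A\dagger}.$$

In the difference of the two operators, $S$ cancels. By eq. (6) the FI terms cancel too, and the remainder is the number $2\Delta$. Calling the average of the two operators $K$, we obtain

$$d_0^\dagger d_0=K-\Delta,\qquad d_1d_1^\dagger=K+\Delta.\tag{10}$$

In particular $K\geq|\Delta|$. Let $L=d_0d_0^\dagger+d_1^\dagger d_1$, acting on $C^1$. Since $d_1d_0=0$, the nonzero eigenvalues of $L$ are those of $K-\Delta$ together with those of $K+\Delta$. Counting dimensions fixes the zero modes, so

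$${\rm Tr}\,e^{-\tau L}=2\cosh(\Delta\tau)\,{\rm Tr}\,e^{-\tau K}-\alpha\cdot\beta.\tag{11}$$

Primes will denote the opposite block, from $B$ to $A$. The map $\epsilon\to\epsilon^\dagger$ identifies $K'$ with $K$, while $\Delta'=-\Delta$. Hence $L'$ and $L$ have the same spectrum.

The chiral fields from $A$ to $B$ are $Y=(x,\chi)\in C^1\oplus C^0$, where $x$ is the fluctuation of $X$ and $\chi$ that of $\Phi$. Put $\omega=\sqrt2(\Phi_B-\Phi_A)$, and take $M=|\omega|>0$. The full gauge variation and the full F–terms are

$${\cal G}\epsilon=(d_0\epsilon,\ \omega\epsilon),\qquad{\cal F}Y=(d_1x,\ \omega x-d_0\chi).$$

They obey ${\cal FG}=0$ and ${\cal G}^\dagger{\cal G}=M^2+K-\Delta$. The quadratic part of eq. (5) is

$$\|{\cal F}Y\|^2+\|{\cal F}'Y'\|^2+\tfrac12\|{\cal G}^\dagger Y+({\cal G}'^\dagger Y')^\dagger\|^2+\Delta(\|Y\|^2-\|Y'\|^2).\tag{12}$$

The images of ${\cal G}$ and ${\cal G}'$ decouple from their orthogonal complements, so we treat the two parts separately.

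On the images, each eigenvalue $k$ of $K$ gives the scalar mass matrix

$$\frac12\begin{pmatrix}E+\Delta&\sqrt{E^2-\Delta^2}\\ \sqrt{E^2-\Delta^2}&E-\Delta\end{pmatrix},\qquad E=M^2+k.$$

Its eigenvalues are $0$ and $E$. The zero mode is eaten by a complex vector. The squared mass of this vector is the average of ${\cal G}^\dagger{\cal G}$ and ${\cal G}'^\dagger{\cal G}'$, which is again $E$. The gauginos pair with the fermions along the two images, giving Dirac fermions with squared masses $E\mp\Delta$.

On the complements, we use the identity

$$\|{\cal F}Y\|^2+\|{\cal G}^\dagger Y\|^2=\langle x,(M^2+L)x\rangle+\langle\chi,{\cal G}^\dagger{\cal G}\chi\rangle,$$

in which the cross terms have cancelled. The left side, restricted to the image of ${\cal G}$, has the spectrum of ${\cal G}^\dagger{\cal G}$. Therefore ${\cal F}^\dagger{\cal F}$ has the spectrum of $M^2+L$ on the complement. Each eigenvalue $\lambda$ of $L$ gives a Dirac fermion with squared mass $M^2+\lambda$. By the last term of eq. (12), it also gives two complex scalars with squared masses $M^2+\lambda\pm\Delta$.

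This completes the spectrum. It has no tachyon for $M^2>|\Delta|$. Summing over real degrees of freedom gives

$${\rm Str}\,e^{-\tau{\cal M}^2}=2e^{-\tau M^2}(2\cosh\Delta\tau-2)\big({\rm Tr}\,e^{-\tau L}-2\,{\rm Tr}\,e^{-\tau K}\big).\tag{13}$$

We insert eq. (11) and use $V_1=-(32\pi^2)^{-1}\int d\tau\,\tau^{-3}\,{\rm Str}\,e^{-\tau{\cal M}^2}$. The result is

$$\boxed{V_1=-\frac1{16\pi^2}\int_0^\infty\frac{d\tau}{\tau^3}\,e^{-\tau M^2}\Big[-4(\alpha\cdot\beta)\sinh^2\frac{\Delta\tau}2+16\sinh^4\frac{\Delta\tau}2\ {\rm Tr}\,e^{-\tau K}\Big].}\tag{14}$$

This holds for any quiver, any couplings and any pair of branes with $M^2>|\Delta|$. The divergence of the first term at $\tau=0$ renormalizes the gauge couplings. At large separation,

$$V_1=-(\alpha\cdot\beta)\frac{\Delta^2}{16\pi^2}\log\frac{M^2}{\Lambda^2}-\Big(v-\frac{\alpha\cdot\beta}{12}\Big)\frac{\Delta^4}{16\pi^2M^4}+O(M^{-6}).\tag{15}$$

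The logarithm has the dependence on intersection number found in ref. [13]. If $\alpha\cdot\beta=0$, $v>0$ and $\Delta\neq0$, then eq. (14) is finite and strictly increasing in $M$, and it falls as $M^{-4}$. The cancellation is a condition on integers and involves no tuning of couplings.

The model of ref. [1] has $v=0$ and $\alpha\cdot\beta=-2$. The $U(1)^n$ generalizations proposed there also have $v=0$, so their long–range force is logarithmic or absent. A plateau requires a non–Abelian node.

## 4. D–Brane Inflation on the Orbifolded Conifold

We return to the geometry (3) and choose

$$\alpha=(1,1,1,0),\qquad\beta=(1,0,1,1).\tag{16}$$

The gauge group is $U(2)\times U(1)\times U(2)\times U(1)$. There are $v=2$ vector multiplets and four hypermultiplets between the branes, so $\alpha\cdot\beta=0$. For simplicity we take all $g_i=g_0$.

Let $j$ run over the nodes 1 and 3. Eq. (6) is solved by

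$$|X^A_{j\to2}|^2=|X^B_{4\to j}|^2=\xi/3,$$

with all other arrows zero. Define $g^2=g_A^2+g_B^2=2g_0^2/3$ and $\kappa=g^2/16\pi^2$. The canonical inflaton is $\phi=\sqrt2|\Phi_A-\Phi_B|/g$, and eqs. (7) and (8) give

$$V_0=\tfrac12g^2\xi^2,\qquad\Delta=g^2\xi,\qquad M=g\phi.$$

No arrow is nonzero in both branes, so $S=0$. Also $R_j^B=P_j^A=0$, so eq. (9) gives $d_0=0$. Thus $K=\Delta$, and $L$ has eigenvalues $0,0,2\Delta,2\Delta$. With $F(u)=u^2\log u$, eq. (14) becomes

$$V_1=\frac{g^4}{16\pi^2}\big[F(\phi^2+3\xi)-4F(\phi^2+2\xi)+6F(\phi^2+\xi)-4F(\phi^2)+F(\phi^2-\xi)\big].\tag{17}$$

For $\phi^2\gg\xi$ this is $-4\kappa V_0\,\xi^2/\phi^4$.

Because this force is so weak, we must check whether higher loops restore the logarithm or give a smaller inverse power. For $M^2\gg\Delta$ we integrate out the strings between $A$ and $B$. The FI terms are linear in the light fields and play no part in this step. We are left with an ${\cal N}=2$ action for six $U(1)$ multiplets and the four hypermultiplets that condense.

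We use the standard nonrenormalization theorem [17]. The vector multiplet couplings in the two–derivative action come from a prepotential, which is independent of the hypermultiplets and is one–loop exact in perturbation theory. The hypermultiplet metric is not corrected. With $\rho_e=|X_e|^2$, the potential is the extremum over the auxiliary fields $D_a$ of

$$\sum_a\Big[D_a(P_a-R_a-\xi_a)-\frac{D_a^2}{2g_0^2}\Big]+2\sum_e\rho_e|\Phi_{h(e)}-\Phi_{t(e)}|^2+\sum_n\frac{\sigma_n(q_n\cdot D)^2}{16\pi^2}\log\frac{2|q_n\cdot\Phi|^2}{\Lambda^2}.\tag{18}$$

The last sum runs over the heavy multiplets, with charges $q_n$. The four hypermultiplets have $\sigma_n=1$ and the two vector multiplets have $\sigma_n=-2$.

The $\rho_e$ act as Lagrange multipliers. When $\Phi$ is constant on each brane, they force $D$ to be constant on each brane. All six logarithms then cancel, and (18) equals $V_0$ exactly. So the logarithm does not return at higher loops.

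However, each brane can polarize the other. Let $u_j=\Phi_2-\Phi_j^A$, $u'_j=\Phi_j^B-\Phi_4$ and $z_j=\Phi^A_j-\Phi^B_j\simeq z=\Phi_A-\Phi_B$. The hypermultiplet masses are proportional to $z_j+u_j$ and $z_j+u'_j$, and the vector masses to $z_j$. To leading order, eq. (18) adds

$$\sum_j\Big[\frac{2\xi}3\big(|u_j|^2+|u'_j|^2\big)+\frac{\Delta^2}{16\pi^2}\,2\,{\rm Re}\,\frac{u_j+u'_j}{z}\Big].$$

Minimizing over the four heavy displacements gives an attractive two–loop term,

$$V_2=-\frac{6}{\xi|z|^2}\Big(\frac{\Delta^2}{16\pi^2}\Big)^2=-24\kappa^2V_0\frac{\xi}{\phi^2}.\tag{19}$$

Power counting shows that there is no other term of this order. The light fields are neutral under the unbroken $U(1)$'s, so they feel supersymmetry breaking only through vertices suppressed by $1/z$. The perturbative $U(1)_R$ symmetry requires the combination $1/|z|^2$. It can arise from two conjugate vertices, each of order $\kappa$. Joining them at tree level gives eq. (19), while joining them by a loop costs a third $\kappa$. It can also multiply a four–derivative operator [18]. At this order such operators are quadratic in the light multiplets and do not depend on a constant $D$. The same counting predicts no $1/\phi^2$ term at one loop, in agreement with eq. (17).

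Finally we restore the deformation (4). It gives the position of each brane a mass $m=\hat mg_A^2$. The center of mass decouples, and the phase of $z$ does not enter the potential. The inflaton potential is

$$\boxed{V=V_0\Big(1-\frac{24\kappa^2\xi}{\phi^2}-\frac{4\kappa\xi^2}{\phi^4}\Big)+\frac12m^2\phi^2,}\tag{20}$$

where each loop term has relative corrections of order $\xi/\phi^2$ and $\kappa\log(\phi^2/\xi)$.

We first solve the slow–roll equations for $m$ negligible. Let $y=3\kappa\phi^2/\xi$, which is the ratio of the two forces. Then $V'/V_0=16\kappa\xi^2(1+y)/\phi^5$. The number of e–folds and $\eta=M_P^2V''/V$ are

$$N=\frac{\xi\,I(y)}{864\,\kappa^4M_P^2},\qquad\eta=-\frac{432\,\kappa^4M_P^2}{\xi}\,\frac{5+3y}{y^3},\tag{21}$$

where

$$I(y)=\int_0^y\frac{s^2\,ds}{1+s}=\frac{y^2}2-y+\log(1+y).$$

We have dropped an $O(1)$ contribution to $N$ from the end of inflation, which affects $n_s$ at the $10^{-3}$ level. The parameter $\epsilon$ will be below $10^{-9}$, so

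$$n_s=1+2\eta=1-\frac{J(y)}N,\qquad J(y)=\frac{(5+3y)\,I(y)}{y^3}.\tag{22}$$

To bound $J$, compare $I$ with $y^3/(5+3y)$. Both vanish at $y=0$, and the ratio of their derivatives is

$$\frac{(5+3y)^2}{(1+y)(15+6y)}=\frac{25+30y+9y^2}{15+21y+6y^2}.$$

This is less than $5/3$ for $y>0$. It exceeds $1.48$, because $0.12y^2-1.08y+2.8$ has no real root. Integrating gives $1.48<J<5/3$, which is the range in eq. (2). The bound depends only on both terms in eq. (20) being attractive.

The amplitude $A_s=V^3/(12\pi^2M_P^6V'^2)$, combined with eq. (21), fixes

$$\frac{\xi}{M_P^2}=\Big(\frac{27}2\Big)^{1/3}\frac{A_s^{2/3}}N\,\frac{I(y)\,(1+y)^{4/3}}{y^{10/3}}.\tag{23}$$

Eq. (21) then determines $g$. For $A_s=2.1\times10^{-9}$ we find $V_0^{1/4}\simeq(2\text{–}3)\times10^{14}$ GeV, for which $N=50$ is appropriate. The table evaluates these formulas at horizon exit. Here $r=16\epsilon$, and $G\mu=\xi/4M_P^2$ corresponds to the BPS tension $2\pi\xi$.

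| $y$ | $g$ | $\phi/M_P$ | $\xi/M_P^2$ | $n_s$ | $r$ | $G\mu$ |
|---|---|---|---|---|---|---|
| 0.03 | 0.10 | 0.0036 | $8.5\times10^{-8}$ | 0.9668 | $1\times10^{-9}$ | $2.1\times10^{-8}$ |
| 1 | 0.32 | 0.0044 | $3.8\times10^{-8}$ | 0.9691 | $2\times10^{-9}$ | $1.0\times10^{-8}$ |
| 10 | 0.62 | 0.0071 | $3.8\times10^{-8}$ | 0.9703 | $9\times10^{-9}$ | $0.9\times10^{-8}$ |

The whole range $0.9667<n_s<0.9704$ lies within $1\sigma$ of the CMB value in eq. (1). It is $0.8\sigma$ to $2.1\sigma$ below the value that includes DESI. The running is about $-6\times10^{-4}$. In all three cases slow roll ends at $\phi^2\gtrsim40\xi$, so the expansion (20) is valid throughout.

For comparison, eq. (15) gives $V=V_0(1+4\kappa\log\phi^2)$ for the model of ref. [1]. Then $\phi^2=16\kappa NM_P^2$ and $\xi=(6A_s/N)^{1/2}M_P^2=1.6\times10^{-5}M_P^2$.

The effect of the mass is explicit when one power $-c/\phi^p$ dominates $V/V_0$, as in ref. [19]. With $\gamma=m^2/H^2$, the slow–roll equation is linear in $\phi^{p+2}$. It gives $\phi^{p+2}=(3pcM_P^2/\gamma)(e^{(p+2)\gamma N/3}-1)$ and

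$$n_s=1+\frac{2\gamma}3\Big[1-\frac{p+1}{e^{(p+2)\gamma N/3}-1}\Big].\tag{24}$$

This increases with $\gamma$. For the logarithm ($p\to0$), the deformation therefore only worsens the fit. In our model, $m\simeq0.04H$ for $p=2$ or $m\simeq0.05H$ for $p=4$ gives $n_s=0.973$, the central value with DESI.

We now turn to the end of inflation. At $\phi^2=\xi$ the two zero modes of $L'$ become tachyonic. They belong to the block from $B$ to $A$, whose arrows are $4\to j$ and $j\to2$. We may set the reversed arrows to zero, so that $\nu_i=0$. Write $X_{4\to j}=p_j$, a column in ${\bf C}^2$, and $X_{j\to2}=q_j$, a row. When the branes meet,

$$V=\frac{g_0^2}2\Big[\sum_j\big(|p_j|^4+|q_j|^4-2|q_jp_j|^2\big)+\Big(\sum_j|q_j|^2-\xi\Big)^2+\Big(\sum_j|p_j|^2-\xi\Big)^2\Big].\tag{25}$$

The trigger fields are the two products $q_jp_j$, which vanish during inflation. At any local minimum, $q_j$ must be parallel to $p_j^\dagger$. The potential is then convex in the four squared norms, so (25) has no false vacuum. Its minima are supersymmetric and are given by

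$$q_j=e^{i\theta_j}p_j^\dagger,\qquad|p_1|^2+|p_3|^2=\xi.\tag{26}$$

They describe a regular D3 brane on the blown–up $S^2$, together with one fractional brane at each of the nodes 1 and 3.

The set (26) is the join of two copies of $S^3\times S^1$. The join of two path–connected spaces is simply connected, so the waterfall produces no topological strings. This is the mechanism of ref. [20], realized here without a global $SU(2)$ symmetry. Any semilocal strings that form are at least fifty times lighter than the bound of ref. [6].

The trajectory is also much shorter than in ref. [1]. Let $\ell=2\pi\sqrt{\alpha'}$, and let the compact volume be ${\cal V}\ell^6$. Then $M_P^2={\cal V}/(\pi g_s^2\alpha')$ and $g_0^2=8\pi g_s$. The distance between the branes is $2\pi\alpha'M$, or

$$\frac{16\sqrt\pi}{3}\,\frac{\phi}{gM_P}\sqrt{\cal V}\,\ell.\tag{27}$$

The three rows of the table give $0.34$, $0.13$ and $0.11$ times $\sqrt{\cal V}\,\ell$. For the logarithmic model, where $g^2=8\pi g_s$, the same calculation gives $32\sqrt{\cal V}\,\ell$. For $g\gtrsim0.3$ and ${\cal V}\sim10$, our branes fit inside the compact space and are closer than $\ell$, as the world–volume description requires.

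## 5. A Description by Intersecting Branes

T–duality turns the geometry (3) into four NS5 branes on the $X_6$ circle [21]. Node $i$ is the interval between the $i$th brane and the next. The FI terms place the first two NS5 branes at one value of $X_7$ and the last two at a higher value. The deformation rotates one pair relative to the other.

Brane $A$ is a D4 brane that rises from the first NS5 brane to the fourth. Brane $B$ starts on the third and descends around the circle to the second. Their relative angle is $2\pi\alpha'\Delta$.

A logarithmic force arises when two D4 branes end on the same NS5 brane and bend it. Here all four endpoints lie on different NS5 branes, which is the meaning of $\alpha\cdot\beta=0$. In the $X_6,X_7$ plane the D4 branes cross twice, once in each $U(2)$ interval. Each crossing supplies one trigger field.

This picture gives a check on section 3. For infinite branes at an angle, $K$ has the Landau levels $(2n+1)\Delta$, so ${\rm Tr}\,e^{-\tau K}=1/(2\sinh\Delta\tau)$. The second term of eq. (14) becomes proportional to $\sinh^4(\Delta\tau/2)/\sinh\Delta\tau$. This is the field theory limit of the known cylinder amplitude for branes at one angle [11]. Our quiver keeps the lowest level, $K=\Delta$, at each crossing.

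Reconnecting the branes at both crossings leaves two horizontal segments and one D4 brane that closes around the circle. These are the two fractional branes and the regular D3 brane of eq. (26).

## 6. Conclusions and Discussion

We found the exact one–loop potential between two bound states of fractional branes, and used it to obtain inflation without a logarithm. On the orbifolded conifold, a choice of integer charges gives the observed tilt with canonical kinetic terms and Yukawa couplings fixed by ${\cal N}=2$ supersymmetry. The same choice lowers $\xi$ by more than two orders of magnitude and keeps the inflaton below $10^{-2}M_P$.

The one–loop results (14) and (17) were derived directly from the spectrum. The term (19) rests on the nonrenormalization theorem and power counting, and we have not recomputed it from two–loop diagrams. It supplies only 3% of the force at $g=0.1$.

We have not constructed a compactification with stabilized moduli. Holding a field–dependent FI term fixed during inflation is a known difficulty [22], which our model shares with ref. [1]. Moduli stabilization and gravitational loops would also contribute to $m^2$, and the total must stay below a few times $10^{-3}H^2$. The loop contribution is of order $\kappa H^2$, up to multiplicities and logarithms. It is harmless for $g\sim0.1$, but need not be at the larger couplings favored by eq. (27). We have also left reheating aside.

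Eq. (14) applies equally to $D$ and $E$ type singularities. There too, any two mutually non–BPS branes with orthogonal charges and a common node have a plateau potential. This leaves many candidates for embedding the mechanism in a compact Calabi–Yau manifold.
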